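# Ferromagnetically Coupled Bilayers of Chiral Spin States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two identical planes of spins 1/2, each in a chiral spin liquid state, coupled by an exchange $J_3$. A large-$N$ analysis by Cassanello and Fradkin concluded that the chiralities of the planes are opposite for either sign of $J_3$, and that ferromagnetic coupling causes no transition. We treat the problem without a mean-field approximation and find a different ferromagnetic phase diagram. The energy of equal relative to opposite chiralities begins as $AJ_3^2+BJ_3^3$, where $A$ and $B$ are sums of squares. On the square and triangular lattices $A=0$ and $B>0$, so weak ferromagnetic exchange selects *equal* chiralities. For arbitrary finite-range planes we prove that, when $-J_3$ exceeds an explicit value $K_*$, all layer-antisymmetric states are gapped and the planes have the same chirality at every temperature. For the $J_1$–$J_2$ model, $K_*=2(1+\sqrt3)(J_1+J_2)$. The weak-coupling ground states on a torus include antisymmetric ones. Hence the phase made of two chiral spin liquids must end at a ferromagnetic coupling no larger than $K_*$.

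## I. Introduction

A chiral spin liquid (CSL) breaks time reversal and parity without ordering the spins [1,2]. Proposed in connection with the copper oxides, it has since been found numerically in frustrated magnets on the kagome and triangular lattices [3,4]. Each plane of a layered material can have either sign of the chirality. The interlayer coupling therefore decides whether the material as a whole breaks time reversal.

This selection problem has received conflicting answers. Rojo and Leggett [5] showed that a potential coupling two time-reversal-breaking planes favors opposite signs at second order. Gaitonde, Jatkar and Rao [6] coupled two mean-field CSL states by an antiferromagnetic exchange. They found no splitting at second order, and a numerical evaluation of the third order favored equal chiralities.

Cassanello and Fradkin [7] studied the same square-lattice model through a continuum theory and a $1/N$ expansion. They obtained opposite chiralities already at second order, and thus for both signs of $J_3$. They also found a transition to a valence-bond state for antiferromagnetic coupling, and none for ferromagnetic coupling. The disagreement between Refs. [6] and [7] was left unexplained.

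Later work has dealt with related bilayers. Opposite chiralities arise in a Kitaev bilayer with four-spin couplings [8]. Coupled-wire constructions obtain non-Abelian spin liquids from several Abelian layers [9]. In quantum Hall bilayers, paired-state theory and numerics show that tunneling can remove one ground state of an Abelian phase and leave the Moore–Read state [10,11]. Exact results on coupled frustrated magnets rest largely on reflection positivity [12], which requires antiferromagnetic bonds between the two halves.

In this paper we take up the ferromagnetic side, where that tool is unavailable. We ask (a) which relative chirality is selected, and (b) whether the weak-coupling phase can survive at all couplings.

We find that the weak-coupling selection is fixed by two sums of squares. On the square lattice the second-order term vanishes, as in Ref. [6], and the third-order term has the sign opposite to the one reported there. The ordering proposed in Ref. [7] is then correct for $J_3>0$ and is reversed for $J_3<0$.

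At strong ferromagnetic coupling the bilayer becomes a frustrated spin-1 magnet, which may be gapless and whose ground state is unknown. We nevertheless obtain a convergent expansion for everything that is odd under exchange of the layers. It shows that the chiralities are exactly equal, and that a phase transition is unavoidable. We know of no earlier proof of either statement.

Section II defines the model, and Section III treats weak coupling. The strong-coupling expansion is built in Section IV and applied in Section V. Section VI establishes the transition, and Section VII contains our conclusions. Two appendices supply the error estimates and the counting of diagrams.

## II. Two coupled chiral spin states

Each plane carries spins 1/2 on a lattice $\Lambda$ of $L\times L$ unit cells, closed into a torus. Its Hamiltonian $H=\sum_X h_X$ is translation invariant. Each Hermitian term $h_X$ acts on a set $X$ of diameter at most $r$. The bilayer Hamiltonian is

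$$\mathcal H=H\otimes1+1\otimes H+J_3W,\qquad W=\sum_x\mathbf S_{1x}\cdot\mathbf S_{2x}.\tag{1}$$

We write $K=-J_3$ for a ferromagnetic coupling. The model of Refs. [6,7] is the square lattice with first- and second-neighbor exchanges $J_1,J_2>0$.

The two spins at $x$ form a *rung*, and $n_x=\frac14-\mathbf S_{1x}\cdot\mathbf S_{2x}$ projects on its singlet. The operator

$$P=\prod_x(1-2n_x)\tag{2}$$

interchanges the planes and commutes with $\mathcal H$. We call states and operators *even* or *odd* according to their parity under $P$. An odd state contains an odd number of singlet rungs.

Sections IV and V need nothing more. In Section III we assume, as Refs. [6,7] do, that a single plane is a CSL. We take this to mean that $H$ is invariant under spin rotations and under time reversal $\Theta$, and has the three properties below. The ground energy of $H$ is set to zero, and $\epsilon_L$ denotes any quantity that decays faster than every power of $L$.

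(i) The four lowest states have total spin zero and energies at most $\epsilon_L$. All other levels lie above a fixed $\gamma>0$. The four states span an orthogonal sum $V_+\oplus V_-$ of two doublets, with $V_-=\Theta V_+$. Each doublet is invariant under translations and under those lattice rotations that are symmetries of $H$.

(ii) Local measurements detect only the chirality. Let $\Pi_\pm$ project on $V_\pm$, let $\Pi=\Pi_++\Pi_-$, and let $\omega_\pm(O)=\frac12{\rm Tr}\,\Pi_\pm O$. If $O$ is supported in a union of three discs of radius $\sqrt L$, then

$$\|\Pi O\Pi-\omega_+(O)\Pi_+-\omega_-(O)\Pi_-\|\le\epsilon_L\|O\|.\tag{3}$$

(iii) On some fixed triangle, $\chi_{xyz}=\mathbf S_x\cdot(\mathbf S_y\times\mathbf S_z)$ satisfies $|\omega_+(\chi_{xyz})|\ge\chi_0>0$, with $\chi_0$ independent of $L$.

## III. Relative ordering of chiralities at weak coupling

In this section we compute the splitting of the sixteen ground states of the decoupled planes through third order in $J_3$.

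Spin-rotation symmetry fixes the tensor form of the two- and three-spin functions of a plane of chirality $\sigma=\pm$:

$$\omega_\sigma(S^a_xe^{-\tau H}S^b_y)=\delta^{ab}c^\sigma_{xy}(\tau),$$

$$\omega_\sigma(S^a_xe^{-\tau H}S^b_ye^{-\tau'H}S^c_z)=\epsilon^{abc}g^\sigma_{xyz}(\tau,\tau').\tag{4}$$

Every propagator here acts on states of spin one, so these functions decay at least as $e^{-\gamma\tau}$ and $e^{-\gamma(\tau+\tau')}$. Time reversal is antiunitary and reverses each spin. With $c=c^+$ and $g=g^+$, it gives

$$c^-=c^*,\qquad g^-=-g^*.\tag{5}$$

The first-order energy vanishes, because $\Pi\mathbf S_x\Pi=0$. At higher orders we write each energy denominator as $\int_0^\infty d\tau\,e^{-\tau H}\otimes e^{-\tau H}$. The planes then factorize, and the energy of the sector $V_\sigma\otimes V_{\sigma'}$ is

$$E_{\sigma\sigma'}=-3J_3^2\sum_{xy}\int_0^\infty\! d\tau\,c^\sigma_{xy}c^{\sigma'}_{xy}+6J_3^3\sum_{xyz}\iint_0^\infty\! d\tau\,d\tau'\,g^\sigma_{xyz}g^{\sigma'}_{xyz}.\tag{6}$$

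Appendix A shows that for $|J_3|\ll L^{-2}$ these four numbers, each taken four times, give the sixteen lowest levels with an error

$$\eta=O(J_3^4L^8)+\epsilon_L.\tag{7}$$

This holds separately for the even and the odd levels.

Each term of Eq. (6) is an expectation value of a Hermitian operator, so we may take its real part. Equation (5) gives $E_{--}=E_{++}$ and $E_{-+}=E_{+-}$. We now use ${\rm Re}\,c^2-|c|^2=-2({\rm Im}\,c)^2$ and ${\rm Re}\,g^2+|g|^2=2({\rm Re}\,g)^2$ to obtain

$$E_{++}-E_{+-}=AJ_3^2+BJ_3^3,\tag{8}$$

$$A=6\sum_{xy}\int d\tau\,({\rm Im}\,c_{xy})^2,\qquad B=12\sum_{xyz}\iint d\tau\,d\tau'\,({\rm Re}\,g_{xyz})^2.\tag{9}$$

The inequality $A\ge0$ is the spin version of the Rojo–Leggett argument [5].

The coefficient $B$ is strictly positive and at least extensive. Since $HS^a_x\Pi=[H,S^a_x]\Pi+S^a_xH\Pi$, there is an $L$-independent $M$ with $\|HS^a_x\Pi\|\le M$. Both time derivatives of $g$ are therefore bounded by $M/4$. On the triangle of property (iii), $g(0,0)=\omega_+(\chi_{xyz})/6$ is real, so

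$$|{\rm Re}\,g(\tau,\tau')|\ge\frac{\chi_0}{6}-\frac M4(\tau+\tau').$$

The square of the right side, integrated over the region where that side is positive, equals $\chi_0^4/(972M^2)$. The triangle has $L^2$ translates and six orderings. Hence

$$B\ge\frac{2}{27}\,\frac{\chi_0^4}{M^2}\,L^2.\tag{10}$$

The coefficient $A$ depends on the lattice. Hermiticity gives $c_{xy}^*=c_{yx}$. Suppose that the lattice has one site per cell and that $H$ is invariant under rotation by $\pi$, as in the usual square and triangular models. The rotation about the midpoint of $x$ and $y$ exchanges these sites and preserves $V_+$. Thus $c_{xy}=c_{yx}$ is real, and

$$A=0.\tag{11}$$

We refer to this as the *Bravais case*. In it, **ferromagnetic exchange selects equal chiralities and antiferromagnetic exchange selects opposite ones.** At $|J_3|=L^{-7}$ the splitting is at least of order $L^{-19}$, while $\eta=O(L^{-20})$. The statement is therefore exact there for large $L$. Section VI extends it to the whole weak-coupling phase.

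Equations (10) and (11) resolve the disagreement described in the Introduction. The second-order splitting of Ref. [7] is forbidden by a symmetry of the square lattice, so it cannot be a property of the lattice model. The second-order cancellation found within mean-field theory in Ref. [6] is exact. The third-order sign reported there is excluded by Eq. (9).

On other lattices $A$ need not vanish. For $H=\sum_{\{x,y\}}J_{xy}\mathbf S_x\cdot\mathbf S_y$ we have $[H,\mathbf S_y]=i\sum_zJ_{yz}\mathbf S_y\times\mathbf S_z$. For $x\ne y$ this gives

$${\rm Im}\,\dot c_{xy}(0)=-\frac13\sum_{z\ne x,y}J_{yz}\,\omega_+(\chi_{xyz})+\epsilon_L.\tag{12}$$

Also ${\rm Im}\,c_{xy}(0)=0$ and $|\ddot c_{xy}|\le M^2$. If the static sum in Eq. (12) stays away from zero for one pair of sites, then $A$ is at least of order $L^2$. Since $B=O(L^6)$, the first term of Eq. (8) then dominates at $|J_3|=L^{-7}$, and opposite chiralities are selected for both signs of $J_3$. On the kagome lattice no rotation by $\pi$ exchanges different sublattices, so this possibility is open.

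## IV. World-line theory of the rung singlets

We now take $J_3=-K<0$ and let $H$ be arbitrary. Up to a constant,

$$\mathcal H=K\sum_xn_x+\sum_Xv_X,\qquad v_X=h_X\otimes1+1\otimes h_X.\tag{13}$$

Let $E_0$ be its ground energy and $Z={\rm Tr}\,e^{-\beta\mathcal H}$. For later use, this section also allows the two planes to have different Hamiltonians.

Our strategy is to expand only the singlet world lines that are attached to a given source, and to sum everything else exactly. World-line estimates for quantum spins go back to Ginibre and Kennedy [13]. Isolating the cluster of a source is familiar from the random-walk and random-current representations of classical magnets [14]. Here the weights have no definite sign, and we control them by operator norms.

### Vertices

A *pattern* $F=(F^+,F^-)$ is a pair of disjoint sets of rungs, and $|F|=|F^+|+|F^-|$. Any operator decomposes as $O=\sum_FO^F$. The part $O^F$ turns triplets into singlets on $F^+$, does the reverse on $F^-$, and conserves all other $n_x$. It is a direct sum of blocks of $O$, so $\|O^F\|\le\|O\|$. Even operators contain only even $|F|$, and odd operators only odd $|F|$.

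A *vertex* is a pair $\alpha=(X,F)$ with $|F|>0$, and its operator is $w_\alpha=v_X^F$. We define

$$\rho(\lambda)=\max_x\sum_{\alpha:\,x\in F^+}\|w_\alpha\|\,\lambda^{|F|-1},\qquad K_*=\inf_{\lambda>1}\frac{\rho(\lambda)}{\lambda-1}.\tag{14}$$

By Hermiticity, $F^+$ may be replaced by $F^-$ in this sum. The threshold $K_*$ does not depend on the size of the torus. It is finite, since

$$K_*\le\rho(2)\le2\max_x\sum_{X\ni x}5^{|X|-1}\|h_X\|.$$

For Heisenberg planes it is easily evaluated in the singlet–triplet basis [15]. Let $\mathbf T=\mathbf S_1+\mathbf S_2$ and $\mathbf D=\mathbf S_1-\mathbf S_2$, so that $D^a=|s\rangle\langle t_a|+|t_a\rangle\langle s|$. A bond contributes

$$\tfrac12J_{xy}(\mathbf T_x\cdot\mathbf T_y+\mathbf D_x\cdot\mathbf D_y).$$

The first term conserves every $n_x$. The second contains the hopping operator $\sum_a|s\,t_a\rangle\langle t_a\,s|$, of norm 1, and the pair creation operator $\sum_a|s\,s\rangle\langle t_a\,t_a|$, of norm $\sqrt3$, together with their adjoints. Thus $\rho$ is proportional to $\lambda$, and

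$$K_*=\frac{1+\sqrt3}{2}\max_x\sum_y|J_{xy}|.\tag{15}$$

For the square-lattice model this is $2(1+\sqrt3)(J_1+J_2)$.

### The cost of a frozen singlet

For a set $R$ of rungs, let $\pi_R=\prod_{x\in R}n_x$ and $G_R(\tau)=\pi_R\,e^{-\tau\pi_R\mathcal H\pi_R}$. The operator $G_R$ propagates the system with singlets frozen on $R$. We claim that

$${\rm Tr}\,G_R(\beta)\le e^{-\beta K|R|}Z,\qquad\|G_R(\tau)\|\le e^{-\tau(E_0+K|R|)}.\tag{16}$$

On the range of $\pi_R$ we have $\pi_R\mathcal H\pi_R=K|R|+H'$, where $H'$ acts on the remaining rungs. Compare the singlets on $R$ with the state $t_R$ in which each of these rungs is an equal mixture of its three triplets. In both states, the spins of $R$ that belong to one plane are maximally mixed. The two states therefore give the same average of any intralayer term.

It follows that, for any state $\varrho$ of the remaining rungs, $\varrho\otimes t_R$ has energy ${\rm Tr}\,\varrho H'$. Its entropy is at least that of $\varrho$. The Gibbs variational principle gives $Z\ge{\rm Tr}\,e^{-\beta H'}$, which is the first inequality. Letting $\beta\to\infty$ gives $H'\ge E_0$, which is the second.

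### Resummation

Write $\mathcal H=\mathcal H_d+\sum_\alpha w_\alpha$, where $\mathcal H_d$ commutes with every $n_x$. Let $p_S$ project on the states whose set of singlet rungs is exactly $S$. We expand $e^{-\beta\mathcal H}p_S$ in a Dyson series in the $w_\alpha$. On a finite lattice the series converges absolutely and can be regrouped freely.

Each nonzero term specifies the set of singlets at all times in $[0,\beta]$. A *segment* is a maximal time interval during which a given rung is a singlet. A vertex starts one segment on each rung of $F^+$ and ends one on each rung of $F^-$. These are its $|F|$ *legs*. Segments that share a vertex are connected.

Let the *diagram* $\Gamma$ be the union of the connected components that contain a segment starting at time zero. Denote its vertices by $\alpha_1,\dots,\alpha_m$ in time order. They divide $[0,\beta]$ into intervals of lengths $\tau_0,\dots,\tau_m$, during which $\Gamma$ occupies the sets of rungs $R_0=S,R_1,\dots,R_m$.

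A term has the diagram $\Gamma$ if and only if it contains these vertices and none of its other vertices flips a rung while $\Gamma$ occupies it. The vertices allowed in the $j$th interval are exactly those retained in $\pi_{R_j}\mathcal H\pi_{R_j}$. Summing over them gives the identity

$$e^{-\beta\mathcal H}p_S=\sum_\Gamma(-1)^m\,G_{R_m}(\tau_m)\,w_{\alpha_m}\cdots w_{\alpha_1}G_{R_0}(\tau_0)\,p_S,\tag{17}$$

where $\sum_\Gamma$ includes the integrals over vertex times. Define the length and the weight of a diagram by

$$\ell(\Gamma)=\sum_j\tau_j|R_j|,\qquad{\rm wt}_\kappa(\Gamma)=e^{-\kappa\ell(\Gamma)}\prod_j\|w_{\alpha_j}\|.$$

The second inequality of Eq. (16) gives

$$\|e^{-\beta\mathcal H}p_S\|\le e^{-\beta E_0}\sum_\Gamma{\rm wt}_K(\Gamma).\tag{18}$$

The same regrouping applies to ${\rm Tr}\,O^Fe^{-\beta\mathcal H}$. Time is now periodic, and $\Gamma$ consists of the components that contain the $|F|$ legs of the source $O^F$. Each diagram contributes $(-1)^m{\rm Tr}[O^FG_{R_m}w_{\alpha_m}\cdots w_{\alpha_1}G_{R_0}]$.

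We bound this trace by Hölder's inequality for Schatten norms, $|{\rm Tr}\prod_iY_i|\le\prod_i\|Y_i\|_{p_i}$ for $\sum_i1/p_i=1$. We take $p=\infty$ for the source and the vertices, and $p=\beta/\tau_j$ for the propagators. By Eq. (16),

$$\|G_{R_j}(\tau_j)\|_{\beta/\tau_j}=[{\rm Tr}\,G_{R_j}(\beta)]^{\tau_j/\beta}\le Z^{\tau_j/\beta}e^{-K\tau_j|R_j|}.$$

The powers of $Z$ multiply to $Z$, so the thermal average obeys

$$|\langle O^F\rangle_\beta|\le\|O\|\sum_\Gamma{\rm wt}_K(\Gamma).\tag{19}$$

The unknown spin-1 physics has dropped out of both estimates.

Finally, Appendix B shows that

$$\sum_\Gamma{\rm wt}_\kappa(\Gamma)\le\lambda^k\qquad\text{whenever}\qquad1+\rho(\lambda)/\kappa\le\lambda.\tag{20}$$

Here $k=|S|$ in Eq. (18) and $k=|F|$ in Eq. (19). By Eq. (14), for every $\kappa>K_*$ there is a $\lambda>1$ that satisfies this condition strictly.

## V. Layer-symmetric phase

In this section the planes are identical and $K>K_*$. We derive three properties of this regime, with no assumption on the spectrum of $H$.

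*The odd sector is gapped.* Every vertex has an even number of legs. If $|S|$ is odd, then all $|R_j|$ are odd, and so $\ell(\Gamma)\ge\beta$. For $K_*<\kappa<K$ it follows that ${\rm wt}_K\le e^{-(K-\kappa)\beta}{\rm wt}_\kappa$. Let $E_{\rm odd}$ be the lowest odd level. Applying Eqs. (18) and (20) to its eigenvector gives

$$e^{-\beta E_{\rm odd}}\le\sum_{|S|\ \rm odd}\|e^{-\beta\mathcal H}p_S\|\le(1+\lambda)^{|\Lambda|}\,e^{-\beta(E_0+K-\kappa)}.$$

We let $\beta\to\infty$ at fixed $L$, which removes the prefactor, and then let $\kappa\to K_*$. The result is

$$E_{\rm odd}-E_0\ge K-K_*\qquad\text{for every }L.\tag{21}$$

This covers all odd states, including those that no local operator can create from the ground state.

*Odd correlations decay exponentially.* Let $O$ and $O'$ be odd operators supported on sets of rungs $Y$ and $Y'$ at distance $d>0$. We use $OO'$ as the source in Eq. (19). It has an odd number of legs in each of the two sets.

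Each component of $\Gamma$ contains an even number of source legs, because vertices have an even number of legs and segments have two ends. Some component must therefore join $Y$ to $Y'$, and it contains at least $d/r$ vertices.

Choose $\theta$ with $K_*/K<\theta<1$, and choose $\lambda$ for $\kappa=\theta K$. The condition in Eq. (20) then holds at $\kappa=K$ even after every vertex weight is divided by $\theta$. Summing over the patterns of the source, we find

$$|\langle OO'\rangle_\beta|\le\|O\|\,\|O'\|\,(1+2\lambda)^{|Y|+|Y'|}\,\theta^{d/r},\tag{22}$$

uniformly in $\beta$ and $L$.

*The layer symmetry is unbroken.* Let $o$ be any local Hermitian operator of one plane, and let $O=o\otimes1-1\otimes o$. Add to $\mathcal H$ a field $h\sum_iO_i$, where the $O_i$ are the translates of $O$ over an arbitrary periodic sublattice. This only makes the two intralayer Hamiltonians different, so Section IV still applies.

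The new vertices have odd $|F|$ and weights proportional to $|h|$. Fix $\lambda$ with $1+\rho(\lambda)/K<\lambda$ at $h=0$. The inequality persists up to some field $h_0>0$ that does not depend on $\beta$ or $L$.

The source $O_i$ has an odd number of legs, so each of its diagrams contains at least one new vertex. For $|h|\le h_0$, the weight of such a diagram is at most $|h|/h_0$ times its weight at $h_0$. Hence

$$|\langle O_i\rangle_{\beta,h}|\le C|h|,\tag{23}$$

with $C$ independent of $\beta$ and $L$. The free energy per cell of the sublattice then obeys $|f(h)-f(0)|\le Ch^2/2$. This bound survives the limits $L\to\infty$ and $\beta\to\infty$.

Let $\omega$ be any equilibrium state of the infinite bilayer that has the periodicity of the sublattice. By this we mean a minimizer of the free energy density, or of the energy density at zero temperature. Using $\omega$ as a trial state gives $f(h)\le f(0)+h\,\omega(O)$ for both signs of $h$. This is possible only if $\omega(O)=0$. Thus

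$$\omega(o\otimes1)=\omega(1\otimes o)\qquad\text{for every local }o.\tag{24}$$

Taking $o=\chi_{xyz}$, we conclude that **for $K>K_*$ the two planes have the same chirality on every triangle, in every periodic equilibrium state and at every temperature.** The common value may be zero, but a staggered chirality is impossible.

## VI. Phase transition for ferromagnetic coupling

The two regimes are connected by an integer invariant. We say that the $m$ lowest levels are *isolated* on an interval of $K$ if they never meet the next level there. Their spectral projector $Q(K)$ is then continuous and commutes with $P$. Consequently

$$\nu={\rm Tr}\,PQ(K),\tag{25}$$

the number of even minus the number of odd states in the multiplet, is constant on the interval.

Let each plane be a CSL in the sense of Section II. The octet with equal chiralities is $(V_+\otimes V_+)\oplus(V_-\otimes V_-)$. Each summand has three symmetric states and one antisymmetric state, so $\nu=4$. In the octet with opposite chiralities $P$ interchanges the two summands, so $\nu=0$. **Both octets contain odd states.**

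We say that the weak-coupling phase *extends to* $K_1$ if two conditions hold:

- for all large $L$, the eight lowest levels are isolated on $[L^{-7},K_1]$;
- their width at $K_1$ tends to zero as $L\to\infty$.

This is the minimum that one requires of a phase with eight ground states, since we do not even ask for a uniform gap. Let $K_c$ be the supremum of such $K_1$, or zero if there is none.

Consider first the Bravais case. By Section III, the lowest octet at $K=L^{-7}$ has $\nu=4$. Hence $\nu=4$ throughout the weak-coupling phase, at couplings that remain finite as $L\to\infty$.

This value excludes opposite chiralities. In a phase with that ordering, the staggered chirality $\chi\otimes1-1\otimes\chi$ projected on the octet has four positive and four negative eigenvalues. It is then invertible. Since it anticommutes with $P$, it maps the even states one-to-one onto the odd states, which forces $\nu=0$. The selection of equal chiralities therefore holds in the entire ferromagnetic weak-coupling phase.

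On a general lattice the splitting (8) is $K^2(A-BK)$. At one at least of the two values $K=L^{-7}$ and $K=2L^{-7}$ we have $|A-BK|\ge BL^{-7}/2$. By Eq. (10), the splitting there is at least of order $L^{-19}$ and exceeds $\eta$. The lowest octet then has $\nu=4$ or $\nu=0$.

In all cases, the octet contains an odd state for as long as it stays isolated. By Eq. (21), that state lies at least $K-K_*$ above the ground state. For every $K_1>K_*$ and all large $L$, one of two things must therefore happen. Either the eighth and ninth levels meet at some $K\le K_1$, or the octet has width at least $K_1-K_*$ at $K_1$. Each is incompatible with the phase extending to $K_1$, and so

$$K_c\le K_*.\tag{26}$$

For the model of Ref. [7], **the phase of two chiral spin liquids ends at a ferromagnetic coupling $|J_3|\le2(1+\sqrt3)(J_1+J_2)$.** The opposite conclusion of that work was inferred from the absence of a condensate of the interlayer hopping field. Equation (26) does not depend on any choice of order parameter.

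The argument is not limited to spontaneously broken time reversal. Suppose that a plane has $q\ge2$ asymptotically degenerate ground states below a gap. At $K=0$ the bilayer has an isolated multiplet of $q^2$ states with $\nu=q<q^2$, and Eq. (21) again forbids its survival beyond $K_*$. This covers a CSL stabilized by an explicit three-spin term, and $\mathbb Z_2$ spin liquids. For toric-code planes, the gap and the asymptotic degeneracy are known to be stable under all sufficiently weak local perturbations [16]. In that example $0<K_c\le K_*$ holds with no assumptions.

## VII. Conclusions

We have determined the relative chirality of two ferromagnetically coupled planes at weak and at strong coupling. At weak coupling it is governed by Eqs. (8) and (9). On the square and triangular lattices the chiralities are equal, so a ferromagnetic bilayer of chiral spin liquids breaks time reversal as a whole. Above the threshold $K_*$ the chiralities are equal on any lattice and at any temperature. The weak-coupling phase cannot be continued into this regime, because its antisymmetric ground states acquire a gap.

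The results of Section V are unconditional. Those that concern a CSL assume that a single plane has properties (i)–(iii). We have not proved this for the $J_1$–$J_2$ model, nor have we proved that $K_c>0$ for a CSL.

We have also not identified the order of the transition or the phase beyond it. If only the odd states leave the equal-chirality octet, three states remain for each sign of the chirality. This is the degeneracy of the spin-1 Moore–Read spin liquid [17], and it parallels the quantum Hall scenario of Refs. [10,11]. Whether a given bilayer enters that phase or orders magnetically will depend on the intralayer couplings.

## Appendix A: Control of the perturbation theory

Replace $H$ by $\tilde H=H(1-\Pi)$, which changes all levels by at most $\epsilon_L$. Let $\mathcal H_0=\tilde H\otimes1+1\otimes\tilde H$ and $Q_0=\Pi\otimes\Pi$. Let $\mathcal R$ be the inverse of $\mathcal H_0$ on the complement of $Q_0$, extended by zero.

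We use the following standard form of degenerate perturbation theory [18]. Suppose that $Q_0WQ_0=0$ and that $|J_3|\,\|W\|/\gamma$ is smaller than an absolute constant. Then the levels that emerge from $Q_0$ are, up to $O(J_3^4\|W\|^4/\gamma^3)$, the eigenvalues of

$$H_{\rm eff}=-J_3^2\,Q_0W\mathcal RWQ_0+J_3^3\,Q_0W\mathcal RW\mathcal RWQ_0,\tag{A1}$$

and all other levels lie above $\gamma/2$. We apply this in each parity sector, with $\|W\|=O(L^2)$.

Both resolvents in Eq. (A1) act on states in which each plane has spin one. There $\tilde H=H$, and $\mathcal R=\int_0^\infty d\tau\,e^{-\tau H}\otimes e^{-\tau H}$. It remains to show that the single-plane operators

$$\Pi S^a_xe^{-\tau H}S^b_y\Pi,\qquad\Pi S^a_xe^{-\tau H}S^b_ye^{-\tau'H}S^c_z\Pi\tag{A2}$$

act as scalars on $V_\pm$ and do not mix them, up to negligible errors. We do so with an energy filter [19].

Choose a smooth function $u(E)$ that equals 1 on $[\gamma,\|H\|]$ and vanishes outside $[\gamma/2,\|H\|+\gamma]$, with derivatives bounded independently of $L$. Write $e^{-\tau E}u(E)=\int dt\,f_\tau(t)e^{iEt}$. Since $\|H\|=O(L^2)$, integration by parts gives, for every $n$,

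$$|f_\tau(t)|\le C_nL^2e^{-\gamma\tau/4}(1+|t|)^{-n}.$$

The range of $S^c_z\Pi$ has energy at least $\gamma$, and $\|e^{-iHt}\Pi-\Pi\|\le|t|\epsilon_L$. Therefore

$$e^{-\tau H}S^c_z\Pi=\int dt\,f_\tau(t)\,e^{iHt}S^c_ze^{-iHt}\,\Pi+O(\epsilon_Le^{-\gamma\tau/4}).$$

Restricting the integral to $|t|\le L^{1/4}$ adds an error of the same form.

By the Lieb–Robinson bound [20], $e^{iHt}S^c_ze^{-iHt}$ lies within $Ce^{v|t|-d/\xi}$ in norm of an operator supported within distance $d$ of $z$. The constants $C$, $v$ and $\xi$ do not depend on $L$. Taking $d=\sqrt L$, we obtain

$$e^{-\tau H}S^c_z\Pi=O^c_z(\tau)\Pi+O(\epsilon_Le^{-\gamma\tau/4}).$$

Here $O^c_z(\tau)$ is supported in a disc of radius $\sqrt L$ and has norm $O(L^2e^{-\gamma\tau/4})$.

Up to such errors, the operators (A2) equal $\Pi S^a_xO^b_y(\tau)\Pi$ and $\Pi O^a_x(\tau)^\dagger S^b_yO^c_z(\tau')\Pi$. Equation (3) applies to both. The time integrals converge, and the sums over sites cost only powers of $L$. Thus

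$$\Big\|H_{\rm eff}-\sum_{\sigma\sigma'}E_{\sigma\sigma'}\,\Pi_\sigma\otimes\Pi_{\sigma'}\Big\|\le\epsilon_L.$$

Both operators commute with $P$. Weyl's inequality in each parity sector then gives Eq. (7).

## Appendix B: Counting the diagrams

We prove Eq. (20). Explore a diagram from its $k$ initial legs, in a fixed depth-first order. Follow each leg to the other end of its segment. There are two cases.

1. The segment ends on a time boundary, on the source, or on a vertex already found. We record nothing.
2. The segment ends, after a duration $s$, on a new vertex $\alpha$. We record $s$ and $\alpha$, and go on to explore the other $|F|-1$ legs of $\alpha$.

The record is a forest with $k$ roots. It contains every vertex of $\Gamma$ and fixes its time, so it determines $\Gamma$. The change of variables from vertex times to recorded durations has unit Jacobian. No segment is recorded twice, so $\ell(\Gamma)$ is at least the sum of the recorded durations.

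We obtain an upper bound by summing over all forests, with each $s$ ranging over $(0,\infty)$ and with weight $e^{-\kappa s}\|w_\alpha\|$ for each recorded step. A leg on rung $x$ that runs forward in time can end only on a vertex with $x\in F^-$. A leg that runs backward needs $x\in F^+$. Both sums are controlled by Eq. (14).

Let $u_n$ be the largest total weight, over all rungs and both time directions, of the trees of depth at most $n$ that grow from one leg. Then

$$u_0=1,\qquad u_{n+1}\le1+\int_0^\infty ds\,e^{-\kappa s}\rho(u_n)=1+\frac{\rho(u_n)}{\kappa}.$$

The function $\rho$ is nondecreasing. If $1+\rho(\lambda)/\kappa\le\lambda$, induction gives $u_n\le\lambda$ for all $n$. The $k$ roots together contribute at most $\lambda^k$, which is Eq. (20).
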